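\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathfrak{C}}
\newcommand\Cb{\mathfrak{D}}
\newcommand\Ce{\mathfrak{E}}
\newcommand\Vw{\mathbf{V}_{\mathrm w}}
\newcommand\Vone{\mathbf{V}_1}
\newcommand\Lform{\mathcal{L}}
\newcommand\nat{\mathbb{N}}
\newcommand\Rp{\mathbb{R}_+}
\newcommand\creal{\overline{\mathbb{R}}_+}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\conv{\operatorname{conv}}

\title{Necessary and sufficient conditions\\ in the cone-theoretic barycenter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine which topological cones are algebras of the monad $\Vw$
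  of continuous valuations on $T_0$ spaces. They are the sober, weakly
  locally convex cones in which empirical means have enough cluster
  points. On such a cone, every continuous valuation has a canonical
  barycenter, which depends continuously on the valuation. This
  replaces the local convexity and local convex-compactness in a
  theorem of Goubault-Larrecq and Jia by conditions that are also
  necessary. For locally compact sober cones, weak local convexity
  alone is enough and implies local convexity, which proves a
  conjecture of Cohen, Escard\'o and Keimel. The implication fails in
  general: we build a $\Vw$-algebra that is not locally convex, and not
  even linearly separated.
\end{abstract}

\section{Introduction}

On a compact convex subset of a locally convex Hausdorff vector space,
probability measures have barycenters, and these vary continuously with
the measure \cite{Choquet}. Goubault-Larrecq and Jia \cite{GLJ24}
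proved a counterpart for sober topological cones that are both locally
convex and locally convex-compact: the barycenter map exists, and makes
the cone an algebra of the monad $\Vw$ of continuous valuations. They
asked how far the two local assumptions can be weakened, and whether
every $\Vw$-algebra is locally convex.

We answer both questions. A topological cone is a $\Vw$-algebra if and
only if it is sober, weakly locally convex and \emph{mean-compact}
(Theorem~\ref{thm:main}). The last condition asks for cluster points of
the averages of independent samples. When all probability valuations on
the cone are tight, for instance on quasi-Polish cones, the criterion
can be stated in terms of convex hulls of compact sets alone. For
locally compact cones it reduces to sobriety and weak local convexity
(Theorem~\ref{thm:geom}). Locally compact algebras are locally convex
(Theorem~\ref{thm:lc}), but general algebras need not be
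(Theorem~\ref{thm:counter}).

\paragraph{Applications.}
We obtain the Eilenberg--Moore category of $\Vw$ on $T_0$ spaces,
including its morphisms, which are the continuous linear maps. On
stably compact spaces, the algebras turn out to be the stably compact,
locally convex topological cones (Corollary~\ref{cor:CEK}). That was
conjectured by Cohen, Escard\'o and Keimel \cite{CEK}; see the
introduction of \cite{GLJ19}.

\paragraph{Related work.}
Building on Heckmann's work \cite{Heckmann}, Goubault-Larrecq and Jia
\cite{GLJ19} showed that $\Vw$-algebras are sober, weakly locally
convex topological cones, and that these conditions characterize the
algebras of the smaller monad of point-continuous valuations. They also
showed that continuous linear maps are algebra morphisms when linear
functionals separate points. The cone structure of algebras was found
concurrently by Fritz, Perrone and Rezagholi \cite{FPR}. The most
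general existence theorem that we know of is Goubault-Larrecq's
extension of \cite{GLJ24} to barycentric algebras \cite{GL25}. Its
hypotheses still include local compactness and linear separation, and
Theorem~\ref{thm:main} requires neither. We only consider cones here.

In the Hausdorff setting, Lawson \cite{Lawson} and Roberts
\cite{Roberts} proved that a compact convex set whose points have bases
of convex, not necessarily open, neighborhoods embeds in a locally
convex space. Theorem~\ref{thm:lc} is an analogue for $T_0$ cones.

The proofs in \cite{GLJ24,GL25} go through a space of convex compact
sets, and use linear functionals to return to points. We cannot rely on
either. We return instead to the older idea of concentrating a measure
around its barycenter, which is recalled, with credit to Choquet,
Edwards and Roberts, in the introduction of \cite{GLJ24}. There it is
reported to need very strong assumptions in the non-Hausdorff case.
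What makes it work here is a zero-one law, Lemma~\ref{lem:01}. It shows
that the cluster points of the empirical means form an irreducible
closed set, and sobriety then provides the barycenter.

\section{Cones, valuations, empirical means}

Background on non-Hausdorff spaces can be found in \cite{GHKLMS,GL13}.
Every $T_0$ space carries its specialization ordering $\leq$. Open sets
are upwards-closed, the closure of $x$ is $\dc x$, and continuous maps
are monotonic. Compactness involves no separation axiom, and
\emph{locally compact} means that each point has a base of compact
neighborhoods. A $T_0$ space is \emph{sober} if each irreducible closed
set has the form $\dc x$. In a sober space, directed suprema exist and
open sets are Scott-open. Sober spaces are also \emph{well-filtered}:
an open set containing the intersection of a filtered family of compact
upwards-closed sets contains one of them. Continuous maps between sober
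spaces preserve directed suprema, and retracts of sober spaces are
sober.

We give $\Rp$ and $\creal=[0,\infty]$ the Scott topology, and put
$0\cdot\infty=0$. Continuous maps into $\creal$ are called \emph{lower
semicontinuous}. A \emph{cone} is a module over the semiring $\Rp$. A
\emph{topological} (resp.\ \emph{semitopological}) cone has a $T_0$
topology for which the two operations are jointly (resp.\ separately)
continuous \cite{Keimel}. In a topological cone $\C$, the point $0$ is
least, $x\leq x+y$, and $rx\leq sx$ for $r\leq s$. If $U$ is open and
$x\in U$, then $rx\in U$ for all $r<1$ close enough to $1$.

We write $\conv A$ for the convex hull of $A$. The cone $\C$ is
\emph{weakly locally convex} if each point has a base of convex
neighborhoods. It is \emph{locally convex} if these can be taken open,
and \emph{locally convex-compact} if they can be taken compact. If $\C$
is weakly locally convex, $U$ is open and $x\in U$, then for all $r<1$
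close enough to $1$,
\begin{equation}\label{eq:wlc}
  r\conv V\subseteq U \quad\text{for some open neighborhood $V$ of $x$.}
\end{equation}

Let $\C^*$ be the cone of lower semicontinuous linear maps
$\C\to\creal$. Keimel's separation theorem \cite[Theorem~9.1]{Keimel}
says that if $A$ is a non-empty convex subset of a semitopological cone
$\C$, disjoint from a convex open set $O$, then some $\Lambda\in\C^*$
satisfies $\Lambda\leq1$ on $A$ and $\Lambda>1$ on $O$. Taking
$A=\dc y$ shows that locally convex cones are \emph{linearly
separated}: if $x\not\leq y$, then $\Lambda(x)>\Lambda(y)$ for some
$\Lambda\in\C^*$.

A \emph{continuous valuation} on a space $X$ is a strict, modular,
Scott-continuous map $\nu$ from the open sets of $X$ to $\creal$. It is
\emph{bounded} if $\nu(X)<\infty$, and a \emph{probability valuation}
if $\nu(X)=1$. The space $\Vw X$ of continuous valuations has subbasic
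open sets $[U>r]=\{\nu\mid\nu(U)>r\}$, for $U$ open and $r>0$. It is a
sober, locally convex topological cone, ordered pointwise
\cite{Heckmann,GLJ19}. Its subspace of probability valuations is
$\Vone X$. The lower semicontinuous maps on $X$ form a semitopological
cone $\Lform X$ in the Scott topology. The integral $\int h\,d\nu$ is
linear and Scott-continuous in $h\in\Lform X$, and is linear and lower
semicontinuous in $\nu\in\Vw X$. The monad $\Vw$ acts on maps by taking
image valuations $f[\nu]$. Its unit is $x\mapsto\delta_x$, and its
multiplication is given by $m_X(\varphi)(U)=\int\nu(U)\,d\varphi(\nu)$.

We need four more standard facts.
\begin{enumerate}
\item[(V1)] A bounded continuous valuation $\nu$ extends uniquely to a
  finitely additive measure on the Boolean algebra generated by the
  open sets \cite[Section~IV-9]{GHKLMS}. For $A$ in that algebra,
  $\nu|_A\colon U\mapsto\nu(U\cap A)$ is a continuous valuation.
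\item[(V2)] Probability valuations $\mu$ and $\mu'$ have a unique
  product $\mu\otimes\mu'$ with
  $(\mu\otimes\mu')(U\times U')=\mu(U)\mu'(U')$, and it is jointly
  continuous in $\mu$ and $\mu'$ \cite[Section~3]{FPR}. By uniqueness,
  products are associative, symmetric, affine in each argument, and
  compatible with images.
\item[(V3)] Each continuous valuation $\nu$ is a directed supremum of
  bounded ones \cite{Heckmann}. One may use the valuations
  $U\mapsto\nu(U\cap W)+n\sum_{x\in E}\delta_x(U)$, where $W$ is open,
  $\nu(W)<\infty$, $n\in\nat$, and $E$ is a finite set of points whose
  open neighborhoods all have infinite measure.
\item[(V4)] (Splitting lemma \cite{Jones}.) Let $p,q$ be finite
  measures on a finite poset, with $p\leq q$ on upwards-closed sets.
  There are numbers $t_{AB}\geq0$, zero unless $A\leq B$, with
  $\sum_B t_{AB}=p(A)$ and $\sum_A t_{AB}\leq q(B)$ for all elements
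  $A,B$.
\end{enumerate}
Each probabilistic estimate below involves finitely many open sets, so
by (V1) it takes place in a finite probability space. Under a product
valuation, events that depend on disjoint sets of coordinates are
independent, by (V2) and inclusion-exclusion. We never need to extend a
valuation to a Borel measure.

A \emph{barycenter} of $\nu\in\Vw\C$ is a point $x$ with
$\Lambda(x)=\int\Lambda\,d\nu$ for all $\Lambda\in\C^*$. There is at
most one if $\C$ is linearly separated. A \emph{simple} valuation
$\sigma=\sum_{i=1}^n a_i\delta_{x_i}$ has the barycenter
$\overline\sigma=\sum_{i=1}^n a_ix_i$, which is well defined because
$\C$ is $T_0$. Dropping the terms with $x_i$ outside an open set $V$,
we see that
\begin{equation}\label{eq:drop}
  \sigma(V)\geq r>0 \quad\Longrightarrow\quad
  rv\leq\overline\sigma\ \text{ for some } v\in\conv V.
\end{equation}

Every algebra $\alpha\colon\Vw X\to X$ induces a structure of
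topological cone on $X$, by $x+y=\alpha(\delta_x+\delta_y)$ and
$ax=\alpha(a\delta_x)$, for which $\alpha$ is linear
\cite[Section~4]{GLJ19}. We say that a topological cone \emph{is a
$\Vw$-algebra} if its operations arise in this way. It is convenient to
set the multiplication law aside at first. Given a cone $\C$ with a
$T_0$ topology, call \emph{averaging map} any continuous linear map
$\alpha\colon\Vw\C\to\C$ with $\alpha(\delta_x)=x$ for all $x$. The
second part of the next lemma is the argument of
\cite[Proposition~4.9]{GLJ19}.

\begin{lem}\label{lem:basic}
  Let $\C$ be a cone with a $T_0$ topology.
  \begin{enumerate}
  \item Let $\gamma$ be a continuous map from $\Vw\C$, or from
    $\Vone\C$, to $\C$, with $\gamma(\delta_x)=x$ for all $x$. If $U$
    is open and $x\in U$, then $x$ has an open neighborhood $V$ such
    that $\gamma(\nu)\in U$ whenever $\nu(V)\geq1$.
  \item If $\C$ has an averaging map, then it is a sober, weakly
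    locally convex topological cone.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The set $\gamma^{-1}(U)$ contains a basic neighborhood
  $\bigcap_i[W_i>s_i]$ of $\delta_x$. Then $x\in W_i$ and $s_i<1$ for
  each $i$, and we take $V=\bigcap_iW_i$.

  (2) Let $\alpha$ be the averaging map. The operations
  $x+y=\alpha(\delta_x+\delta_y)$ and $ax=\alpha(a\delta_x)$ are
  jointly continuous, and $\C$ is sober as a retract of $\Vw\C$.
  Applying (1) to simple probability valuations gives
  $\conv V\subseteq U$.
\end{proof}

Let $\C$ be a topological cone. For $n\geq1$ and $\mu\in\Vone\C$, put
\[
  M_n(x_1,\dots,x_n)=\tfrac1n(x_1+\dots+x_n),\qquad
  \mu_n=M_n[\mu^{\otimes n}].
\]
Thus $\mu_n$ is the law of the mean of $n$ independent samples from
$\mu$. By (V2), $\mu\mapsto\mu_n$ is continuous, $(\mu_p)_n=\mu_{pn}$,
and $(f[\mu])_n=f[\mu_n]$ for continuous linear $f$. If $\sigma$ is a
simple probability valuation, then so is $\sigma_n$, and
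$\overline{\sigma_n}=\overline\sigma$.

\begin{defi}
  The \emph{cluster set} $\Gamma(\mu)$ of $\mu\in\Vone\C$ consists of
  the points $x$ such that $\limsup_n\mu_n(V)>0$ for every open
  neighborhood $V$ of $x$. The cone $\C$ is \emph{mean-compact} if
  $\Gamma(\mu)$ meets $r\conv V$ whenever $\mu\in\Vone\C$, $V$ is open
  and $0<r<\mu(V)$.
\end{defi}

The set $\Gamma(\mu)$ is closed and contains $0$, and
$\Gamma(\mu_p)\subseteq\Gamma(\mu)$ for all $p$. To understand the
definition, note that if $r<\mu(V)$, then by \eqref{eq:drop} the mean
of a large sample very probably lies above a point of $r\conv V$.
Mean-compactness asks that these means do not escape altogether. It
does not ask for convergence.

\section{The barycenter theorem and its converse}

We begin with a zero-one law, valid in every topological cone. It is a
finitary relative of the Hewitt--Savage law \cite{HS}, and the proof
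uses superadditivity in the manner of Kingman \cite{Kingman}.

\begin{lem}\label{lem:01}
  Let $\C$ be a topological cone, $\mu\in\Vone\C$ and $0<r<1$. Let
  $U,V$ be open sets with $r\conv V\subseteq U$. If
  $\limsup_n\mu_n(V)>0$, then $\mu_n(U)\to1$.

  In particular, if $\C$ is weakly locally convex, then
  $x\in\Gamma(\mu)$ if and only if $\mu_n(U)\to1$ for every open
  neighborhood $U$ of $x$.
\end{lem}
\begin{proof}
  Given $\vec x\in\C^n$, call a non-empty set
  $I\subseteq\{1,\dots,n\}$ \emph{good} if
  $\frac1{|I|}\sum_{i\in I}x_i\in V$. Let $Z_n(\vec x)\in[0,1]$ be the
  largest proportion of $\{1,\dots,n\}$ that can be covered by pairwise
  disjoint good sets. This function is determined by membership in
  finitely many open subsets of $\C^n$. Let $c_n$ be its expectation
  under $\mu^{\otimes n}$.

  If $Z_n(\vec x)\geq r$, then dropping the uncovered coordinates gives
  $M_n(\vec x)\geq Z_n(\vec x)v\geq rv$ for some $v\in\conv V$, so
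  $M_n(\vec x)\in U$. Markov's inequality for $1-Z_n$ yields
  $\mu_n(U)\geq1-(1-c_n)/(1-r)$. It remains to show that $c_n\to1$.

  Fix $p\geq1$. For $n\geq p$, take $\lfloor n/p\rfloor$ disjoint
  blocks of $p$ coordinates, and let $Y_n$ be $p/n$ times the sum of
  the values of $Z_p$ on these blocks. Good sets in different blocks
  are disjoint, so $Y_n\leq Z_n$. The expectation of $Y_n$ tends to
  $c_p$, and its variance is at most $p/n$ by independence. Hence the
  expectation $\varepsilon_n$ of $|Y_n-c_p|$ tends to $0$. On
  $M_n^{-1}(V)$ we have $Z_n=1$, and elsewhere
  $Z_n\geq c_p-|Y_n-c_p|$. Therefore
  \[
    c_n\geq c_p+\mu_n(V)(1-c_p)-\varepsilon_n .
  \]
  Let $c=\sup_pc_p$ and $\theta=\limsup_n\mu_n(V)>0$. The inequality
  gives $\liminf_nc_n\geq c_p$ for all $p$, so $c_n\to c$. It also
  gives $c\geq c_p+\theta(1-c)$ for all $p$. Thus $\theta(1-c)\leq0$,
  and $c=1$.

  The last assertion follows from \eqref{eq:wlc}.
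\end{proof}

Call a map $\gamma\colon\Vone\C\to\C$ \emph{concave} if
$\gamma(a\mu+(1-a)\mu')\geq a\gamma(\mu)+(1-a)\gamma(\mu')$ for
$0<a<1$. The same inequality then holds for all finite convex
combinations.

\begin{lem}\label{lem:b}
  Let $\C$ be a sober, weakly locally convex, mean-compact topological
  cone. For each $\mu\in\Vone\C$, there is a point $b(\mu)$ with
  $\Gamma(\mu)=\dc b(\mu)$. The map $b$ is continuous and concave, and
  $b(\sigma)=\overline\sigma$ for every simple probability valuation
  $\sigma$.
\end{lem}
\begin{proof}
  We claim that an open set $U$ meets $\Gamma(\mu)$ if and only if
  \begin{equation}\label{eq:star}
    \mu_n(V)>r \text{ and } r\conv V\subseteq U
    \quad\text{for some $n\geq1$, $r>0$ and open $V$.}
  \end{equation}
  If \eqref{eq:star} holds, mean-compactness shows that $U$ meets
  $\Gamma(\mu_n)\subseteq\Gamma(\mu)$. Conversely, given
  $x\in U\cap\Gamma(\mu)$, choose $r<1$ and $V\ni x$ as in
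  \eqref{eq:wlc}. Then $\mu_n(V)\to1$ by Lemma~\ref{lem:01}, which
  proves the claim.

  Suppose that open sets $U_1,U_2$ meet $\Gamma(\mu)$, at $x_1,x_2$.
  Choose a common $r<1$ and open sets $V_i\ni x_i$ with
  $r\conv V_i\subseteq U_i$. Both $\mu_n(V_i)$ tend to $1$, so
  $\mu_n(V_1\cap V_2)\to1$. Hence $U_1\cap U_2$ satisfies
  \eqref{eq:star}. The non-empty closed set $\Gamma(\mu)$ is therefore
  irreducible, and sobriety gives $b(\mu)$. Now $b(\mu)\in U$ is
  equivalent to \eqref{eq:star}, which is an open condition on $\mu$.
  So $b$ is continuous.

  For concavity, let $\lambda=a\mu+(1-a)\mu'$ with $0<a<1$, and let $U$
  be an open neighborhood of $y=ab(\mu)+(1-a)b(\mu')$. Choose $0<r<1$
  with $ry\in U$, then open sets $V\ni b(\mu)$ and $V'\ni b(\mu')$ with
  $raV+r(1-a)V'\subseteq U$. We have
  \[
    \lambda^{\otimes n}
    =\sum_{I\subseteq\{1,\dots,n\}}a^{|I|}(1-a)^{n-|I|}\,\pi_I,
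  \]
  where $\pi_I$ is the product with factors $\mu$ at positions in $I$
  and $\mu'$ elsewhere. Consider the sets $I$ whose size $j$ satisfies
  $j\geq ran$ and $n-j\geq r(1-a)n$. Their total weight tends to $1$ by
  Chebyshev's inequality. For such an $I$, if the mean over $I$ is in
  $V$ and the mean over its complement is in $V'$, then the overall
  mean is in $U$. Hence
  $\pi_I(M_n^{-1}(U))\geq\mu_j(V)\,\mu'_{n-j}(V')$, which tends to $1$
  uniformly over these $I$ by Lemma~\ref{lem:01}. So
  $\lambda_n(U)\to1$. This shows that $y\in\Gamma(\lambda)$, that is,
  $y\leq b(\lambda)$.

  Since $(\delta_x)_n=\delta_x$, we have $b(\delta_x)=x$, and concavity
  gives $\overline\sigma\leq b(\sigma)$. Conversely, let $U$ be an open
  neighborhood of $b(\sigma)$, and take $n,r,V$ as in \eqref{eq:star}.
  By \eqref{eq:drop}, $\overline\sigma=\overline{\sigma_n}\in U$. Thus
  $b(\sigma)\leq\overline\sigma$.
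\end{proof}

Convergence in a $T_0$ cone only gives lower bounds on $b(\mu)$. Upper
bounds will come from the next lemma. It adapts the classical
approximation of a measure by simple measures with the same barycenter
\cite[Chapter~I, \S2]{Alfsen}.

\begin{lem}\label{lem:approx}
  Let $\C$ be a topological cone, and let $\gamma\colon\Vone\C\to\C$ be
  continuous and concave, with $\gamma(\delta_x)=x$ for all $x$. Every
  $\mu\in\Vone\C$ lies in the closure of
  \[
    S_\gamma(\mu)=\{\sigma\in\Vone\C\mid
    \sigma\text{ is simple and }\overline\sigma\leq\gamma(\mu)\}.
  \]
\end{lem}
\begin{proof}
  Let $\bigcap_i[U_i>r_i]$ be a basic neighborhood of $\mu$. By
  Lemma~\ref{lem:basic}(1) and the Scott-continuity of $\mu$, there are
  finitely many open sets $V_{ij}$ such that
  $\mu(\bigcup_jV_{ij})>r_i$, and such that $\gamma(\rho)\in U_i$
  whenever $\rho\in\Vone\C$ and $\rho(V_{ij})=1$. Let $A$ range over
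  the atoms of positive measure of the Boolean algebra generated by all
  the $V_{ij}$. Put
  \[
    \rho_A=\frac{\mu|_A}{\mu(A)},\qquad
    \sigma=\sum_A\mu(A)\,\delta_{\gamma(\rho_A)}.
  \]
  Since $\mu=\sum_A\mu(A)\rho_A$, concavity gives
  $\overline\sigma\leq\gamma(\mu)$. If $A\subseteq V_{ij}$, then
  $\gamma(\rho_A)\in U_i$. Hence
  $\sigma(U_i)\geq\mu(\bigcup_jV_{ij})>r_i$ for each $i$.
\end{proof}

\begin{lem}\label{lem:extend}
  Under the assumptions of Lemma~\ref{lem:b}, the map $b$ extends to an
  averaging map $\beta\colon\Vw\C\to\C$.
\end{lem}
\begin{proof}
  Let $\mu,\mu'\in\Vone\C$, $0<a<1$ and $y=ab(\mu)+(1-a)b(\mu')$. As
  $b(\sigma)=\overline\sigma$ for simple $\sigma$, the closed set
  $b^{-1}(\dc y)$ contains $aS_b(\mu)+(1-a)S_b(\mu')$. By
  Lemma~\ref{lem:approx} and the joint continuity of addition in
  $\Vw\C$, it contains $a\mu+(1-a)\mu'$. Together with concavity, this
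  shows that $b$ is affine. Therefore the formulas $\beta(0)=0$ and
  $\beta(a\mu)=ab(\mu)$, for $a>0$ and $\mu\in\Vone\C$, define a linear
  map on bounded continuous valuations.

  We show that this map is continuous. Let $\beta(\nu)\in U$, with $U$
  open. If $\nu=0$, then $U=\C$. Otherwise we may rescale and assume
  $\nu(\C)=1$. Choose $0<r<1$ with $rb(\nu)\in U$. Since $b$ is
  continuous, there is a finite lattice $\mathcal W$ of open sets,
  containing $\emptyset$ and $\C$, such that $rb(\mu)\in U$ for all
  $\mu\in\Vone\C$ with $\mu\geq\nu$ on $\mathcal W$. The sets
  $[W>r\nu(W)]$, for $W\in\mathcal W$ with $\nu(W)>0$, intersect in an
  open neighborhood of $\nu$. Let $\rho$ be a bounded valuation in it,
  so that $r\nu\leq\rho$ on $\mathcal W$.

  Order the atoms of the Boolean algebra generated by $\mathcal W$ by
  letting $A\leq B$ if each member of $\mathcal W$ that contains $A$
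  contains $B$. The members of $\mathcal W$ are exactly the unions of
  upwards-closed sets of atoms. So (V4) applies to $r\nu$ and $\rho$,
  and gives numbers $t_{AB}$. Choose $\theta_B\in[0,1]$ with
  $\theta_B\rho(B)=\sum_At_{AB}$, and put
  $\mu=\frac1r\sum_B\theta_B\,\rho|_B$. For $W\in\mathcal W$,
  \[
    r\mu(W)=\sum_{B\subseteq W}\sum_At_{AB}
    \geq\sum_{A\subseteq W}\sum_Bt_{AB}=r\nu(W),
  \]
  with equality for $W=\C$. Thus $\mu\in\Vone\C$ and $rb(\mu)\in U$.
  Since $\rho=r\mu+\sum_B(1-\theta_B)\rho|_B$, linearity gives
  $\beta(\rho)\geq rb(\mu)$. So $\beta(\rho)\in U$, as required.

  Finally, write an arbitrary $\nu\in\Vw\C$ as a directed supremum of
  bounded valuations $\nu_i$, by (V3). The family $\beta(\nu_i)$ is
  directed, and we let $\beta(\nu)$ be its supremum. Given an open set
  $U\subseteq\C$, take an open set $\mathcal U\subseteq\Vw\C$ whose
  bounded elements are exactly those mapped into $U$. As $U$ and
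  $\mathcal U$ are Scott-open, $\sup_i\beta(\nu_i)\in U$ if and only if
  $\nu\in\mathcal U$. Hence $\beta(\nu)$ does not depend on the chosen
  family, and $\beta$ is a continuous extension of the previous map. It
  is linear because the operations of both cones preserve directed
  suprema.
\end{proof}

We turn to the converse. It includes a weak law of large numbers for
every $\Vw$-algebra.

\begin{lem}\label{lem:nec}
  If $\C$ has an averaging map $\alpha$, then $\C$ is mean-compact, and
  $\Gamma(\mu)=\dc\alpha(\mu)$ for every $\mu\in\Vone\C$.
\end{lem}
\begin{proof}
  Let $U$ be an open neighborhood of $\alpha(\mu)$, and let
  $\bigcap_i[U_i>r_i]$ be a basic neighborhood of $\mu$ inside
  $\alpha^{-1}(U)$. By Chebyshev's inequality, with
  $\mu^{\otimes n}$-probability tending to $1$, each $U_i$ contains
  more than $r_in$ coordinates of $\vec x$. In that event,
  $M_n(\vec x)=\alpha(\frac1n\sum_j\delta_{x_j})\in U$. So
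  $\alpha(\mu)\in\Gamma(\mu)$.

  If $V$ is open and $0<r<\mu(V)$, Lemma~\ref{lem:approx} gives
  $\sigma\in S_\alpha(\mu)$ with $\sigma(V)>r$. By \eqref{eq:drop},
  some point of $r\conv V$ lies below $\alpha(\mu)$, hence in
  $\Gamma(\mu)$. Thus $\C$ is mean-compact.

  By Lemma~\ref{lem:basic}(2), Lemma~\ref{lem:b} now applies, and
  $\alpha(\mu)\leq b(\mu)$. The closed set $b^{-1}(\dc\alpha(\mu))$
  contains $S_\alpha(\mu)$, hence $\mu$. So $b(\mu)=\alpha(\mu)$.
\end{proof}

\begin{lem}\label{lem:nat}
  Let $\alpha,\alpha'$ be averaging maps on $\C,\C'$, and let
  $f\colon\C\to\C'$ be continuous and linear. Then
  $f(\alpha(\nu))=\alpha'(f[\nu])$ for all $\nu\in\Vw\C$.
\end{lem}
\begin{proof}
  Both sides preserve scalar multiples and directed suprema. By (V3),
  it is enough to treat $\mu\in\Vone\C$. Since $(f[\mu])_n=f[\mu_n]$,
  the map $f$ sends $\Gamma(\mu)$ into $\Gamma(f[\mu])$. By
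  Lemma~\ref{lem:nec}, $f(\alpha(\mu))\leq\alpha'(f[\mu])$. For
  $\sigma\in S_\alpha(\mu)$, we have
  $\alpha'(f[\sigma])=f(\overline\sigma)\leq f(\alpha(\mu))$. The set
  $\{\rho\mid\alpha'(f[\rho])\leq f(\alpha(\mu))\}$ is closed, so it
  contains $\mu$ by Lemma~\ref{lem:approx}.
\end{proof}

\begin{thm}\label{thm:main}
  For a topological cone $\C$, the following are equivalent:
  \begin{enumerate}
  \item $\C$ is sober, weakly locally convex and mean-compact;
  \item $\C$ has an averaging map;
  \item some $\Vw$-algebra $\beta\colon\Vw\C\to\C$ induces the cone
    structure of $\C$.
  \end{enumerate}
  In that case, $\beta$ is unique and is the only averaging map. For
  every $\nu\in\Vw\C$, the point $\beta(\nu)$ is a barycenter of $\nu$,
  and it is the only one if $\C$ is linearly separated. For
  $\mu\in\Vone\C$, $\beta(\mu)$ is the largest point all of whose open
  neighborhoods $U$ satisfy $\mu_n(U)\to1$. The algebra morphisms
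  between such cones are exactly the continuous linear maps.
\end{thm}
\begin{proof}
  Lemma~\ref{lem:extend} gives (1)$\Rightarrow$(2), and
  Lemmas~\ref{lem:basic} and~\ref{lem:nec} give (2)$\Rightarrow$(1).
  Structure maps are linear, so (3)$\Rightarrow$(2).

  Let $\beta$ be an averaging map. The multiplication $m_\C$ is an
  averaging map on the cone $\Vw\C$. Lemma~\ref{lem:nat} with $f=\beta$
  gives $\beta\circ m_\C=\beta\circ\Vw\beta$. So $\beta$ is an algebra,
  and it induces the given operations because it is linear. This proves
  (3).

  Lemma~\ref{lem:nat} with $f$ the identity gives uniqueness. The cone
  $\creal$ has the averaging map $\rho\mapsto\int t\,d\rho(t)$, so the
  same lemma with $f=\Lambda\in\C^*$ gives
  $\Lambda(\beta(\nu))=\int t\,d\Lambda[\nu](t)=\int\Lambda\,d\nu$. The
  description of $\beta(\mu)$ follows from Lemmas~\ref{lem:01}
  and~\ref{lem:nec}. Continuous linear maps are morphisms by
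  Lemma~\ref{lem:nat}, and morphisms preserve the induced operations.
\end{proof}

\begin{exa}
  \leavevmode
  \begin{enumerate}
  \item The cone of point-continuous valuations on $\mathbb R$ is sober
    and locally convex, but carries a continuous valuation without a
    barycenter \cite[Section~4]{GLJ24}. So mean-compactness cannot be
    omitted.
  \item Let $\C$ be a semitopological cone, and give $\C^*$ the
    coarsest topology making the evaluations lower semicontinuous. The
    only candidate for a barycenter of $\nu\in\Vw(\C^*)$ is
    $x\mapsto\int\Lambda(x)\,d\nu(\Lambda)$ \cite[Section~2]{GLJ24}. If
    this function is lower semicontinuous for every $\nu$, the formula
    defines an averaging map. Hence $\C^*$ is a $\Vw$-algebra exactly
    in that case. This includes the dual of every d-cone (a cone that
    is a dcpo with Scott-continuous operations, in its Scott topology),
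    since integration is Scott-continuous.
  \end{enumerate}
\end{exa}

For a large class of cones, we can now replace mean-compactness by a
condition that does not mention valuations. It is a local version of
the convex compactness property familiar from vector-valued
integration.

\begin{defi}
  A topological cone has \emph{small compact hulls} if, for every open
  set $U$, each $x\in U$ has an open neighborhood $V$ with the
  following property: for every compact $Q\subseteq V$, there is a
  compact set $K$ with $\conv Q\subseteq K\subseteq U$.
\end{defi}

Taking $Q$ finite shows that this implies weak local convexity. For $Q$
compact, let $[Q\geq s]$ be the set of continuous valuations $\nu$ with
$\nu(W)\geq s$ for all open $W\supseteq Q$. It is convex and
upwards-closed. A valuation $\nu$ is \emph{tight} if, whenever $V$ is
open and $s<\nu(V)$, we have $\nu\in[Q\geq s]$ for some compact
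$Q\subseteq V$. On a locally compact space every continuous valuation
is tight, since $V$ is the directed union of the interiors of its
compact subsets. The same holds on \emph{consonant} spaces, those in
which every Scott-open family of open sets that contains $V$ contains
all open neighborhoods of some compact $Q\subseteq V$. These include
the $G_\delta$ subspaces of locally compact sober spaces, and in
particular the quasi-Polish spaces \cite{dBGLJL}.

\begin{lem}\label{lem:catch}
  Let $Q,K$ be compact subsets of a topological cone $\C$, with
  $\conv Q\subseteq K$. If $0<r<s$ and $\mu\in\Vone\C\cap[Q\geq s]$,
  then $\Gamma(\mu)$ meets $rK$.
\end{lem}
\begin{proof}
  Otherwise, by compactness, $rK$ has an open neighborhood $O$ with
  $\mu_n(O)\to0$. Fix $n$. For $1\leq j\leq n$, the continuous map
  $rM_j$ sends $Q^j$ into $O$. By the tube lemma for products of
  compact sets, there is an open set $W\supseteq Q$ such that $rM_j$
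  sends $W^j$ into $O$ for all these $j$. If $j\geq rn$ coordinates of
  $\vec x\in\C^n$ lie in $W$, then $M_n(\vec x)$ is above $r$ times
  their mean, so it is in $O$. Since $\mu(W)\geq s$, Chebyshev's
  inequality gives $\mu_n(O)\geq1-1/(n(s-r)^2)$. This holds for every
  $n$, a contradiction.
\end{proof}

The next lemma is due to Plotkin \cite{Plotkin} for stably locally
compact spaces. The general argument, by Alexander's subbase lemma and
separation, is of the kind used by Goubault-Larrecq in \cite{GL17}. We
include it for completeness.

\begin{lem}\label{lem:compact}
  For every compact subset $Q$ of a space $X$, the set $[Q\geq1]$ is
  compact in $\Vw X$.
\end{lem}
\begin{proof}
  Suppose that subbasic sets $[W_i>s_i]$ cover $[Q\geq1]$ and that no
  finite subfamily does. Let $A\subseteq\Lform X$ be the convex hull of
  $0$ and the functions $\chi_{W_i}/s_i$. Let $O$ be the set of
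  $h\in\Lform X$ with $h>1$ on $Q$, which is convex and Scott-open.
  Each $h\in A$ involves finitely many indices, so $\int h\,d\nu\leq1$
  for some $\nu\in[Q\geq1]$. Each $h\in O$ exceeds some $t>1$ on $Q$,
  so $\int h\,d\nu\geq t$ for all $\nu\in[Q\geq1]$. Hence
  $A\cap O=\emptyset$.

  The separation theorem gives $\Lambda\in(\Lform X)^*$ with
  $\Lambda\leq1$ on $A$ and $\Lambda>1$ on $O$. Then
  $\nu(W)=\Lambda(\chi_W)$ defines a continuous valuation with
  $\nu(W_i)\leq s_i$ for all $i$. For open $W\supseteq Q$ and $t>1$, we
  have $t\chi_W\in O$, so $\nu(W)\geq1$. Thus $\nu$ is an element of
  $[Q\geq1]$ outside the cover, a contradiction.
\end{proof}

\begin{thm}\label{thm:geom}
  Let $\C$ be a topological cone on which every probability valuation
  is tight. Then $\C$ is a $\Vw$-algebra if and only if it is sober and
  has small compact hulls. In particular, a locally compact topological
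  cone is a $\Vw$-algebra if and only if it is sober and weakly locally
  convex.
\end{thm}
\begin{proof}
  Let $\C$ be an algebra, with structure map $\beta$; it is sober.
  Given $x\in U$, take $V$ as in Lemma~\ref{lem:basic}(1). For compact
  $Q\subseteq V$, the set $K=\beta([Q\geq1])$ is convex, contains $Q$,
  lies in $U$, and is compact by Lemma~\ref{lem:compact}. This
  direction does not use tightness.

  Conversely, let $\C$ be sober with small compact hulls. By
  Theorem~\ref{thm:main}, we only need to check mean-compactness. Let
  $\mu\in\Vone\C$, let $V$ be open, and let $0<r<s<\mu(V)$. Apply the
  definition of small compact hulls to the open set $V$, at each of its
  points. Finitely many of the resulting neighborhoods
  $V_1,\dots,V_l$ satisfy $\mu(\bigcup_jV_j)>s+l\varepsilon$ for some
  $\varepsilon>0$. By tightness, there are non-empty compact sets
  $Q_j\subseteq V_j$ whose open neighborhoods all have measure at least
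  $\mu(V_j)-\varepsilon$. Let $Q=\bigcup_jQ_j$. If $W\supseteq Q$ is
  open, then
  $\mu(V_j\setminus W)=\mu(V_j)-\mu(V_j\cap W)\leq\varepsilon$ for each
  $j$, so $\mu(W)\geq s$. Thus $\mu\in[Q\geq s]$.

  Choose compact sets $K_j$ with $\conv Q_j\subseteq K_j\subseteq V$,
  and let
  \[
    K=\Bigl\{\sum_{j=1}^l a_jy_j \Bigm|
      a_j\geq0,\ \sum_ja_j=1,\ y_j\in K_j\Bigr\}.
  \]
  This is a continuous image of the product of a simplex with the
  $K_j$, so it is compact. Also $\conv Q\subseteq K\subseteq\conv V$.
  By Lemma~\ref{lem:catch}, $\Gamma(\mu)$ meets $r\conv V$.

  Finally, a locally compact, weakly locally convex cone has small
  compact hulls: given $x\in U$, choose a compact neighborhood
  $K\subseteq U$ of $x$, then an open $V\ni x$ with
  $\conv V\subseteq K$.
\end{proof}

\section{Is local convexity necessary?}

The answer depends on local compactness. In its presence, the
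barycenter map that we have just built produces convex open sets. So
both local assumptions of \cite{GLJ24} follow from local compactness
and weak local convexity.

\begin{thm}\label{thm:lc}
  For a locally compact, sober topological cone $\C$, the following are
  equivalent: (1) $\C$ is weakly locally convex; (2) $\C$ is locally
  convex; (3) $\C$ is locally convex-compact; (4) $\C$ is a
  $\Vw$-algebra.
\end{thm}
\begin{proof}
  Each of (2) and (3) implies (1), and (1) implies (4) by
  Theorem~\ref{thm:geom}. Assume (4), with structure map $\beta$. Let
  $U$ be open, and let $K\subseteq U$ be non-empty, convex and compact.
  We show that $K$ has a convex compact neighborhood inside $U$.

  We first check that $\beta(\nu)\in U$ for all $\nu\in[K\geq1]$. If
  all open neighborhoods of some $y\in K$ have infinite measure, then
  $\delta_y\leq\nu$, so $\beta(\nu)\geq y\in U$. Otherwise, $K$ has an
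  open neighborhood $W_0$ of finite measure, by compactness. The
  valuation $W\mapsto\nu(W\cap W_0)$ is below $\nu$ and still in
  $[K\geq1]$, so we may assume that $a=\nu(\C)$ is finite. By
  compactness again, $tK\subseteq U$ for some $0<t<1$. Apply
  Lemma~\ref{lem:catch} with $\mu=\nu/a$, $Q=K$, $s=1/a$ and $r=t/a$.
  Since $\Gamma(\mu)=\dc\beta(\mu)$, we get $\beta(\nu)\geq ty$ for
  some $y\in K$. Hence $\beta(\nu)\in U$.

  By local compactness, the compact neighborhoods $Q$ of $K$ form a
  base of neighborhoods of $K$. The corresponding sets $[Q\geq1]$
  therefore form a filtered family with intersection
  $[K\geq1]\subseteq\beta^{-1}(U)$. They are compact by
  Lemma~\ref{lem:compact}, and upwards-closed. As $\Vw\C$ is
  well-filtered, one of them is contained in $\beta^{-1}(U)$. For that
  $Q$, the set $\beta([Q\geq1])$ is convex and compact, contains $Q$,
  and lies in $U$. It is the desired neighborhood.

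  Given $x\in U$, start from $K_0=\{x\}$ and choose a convex compact
  neighborhood $K_{n+1}\subseteq U$ of $K_n$ for each $n$. The set
  $K_1$ proves (3). The union $\bigcup_nK_n$ is convex and open, which
  proves (2).
\end{proof}

Stably compact spaces are locally compact and sober, and $\Vw$
restricts to a monad on them \cite{CEK,Plotkin}.
Theorems~\ref{thm:main} and~\ref{thm:lc} thus settle the conjecture of
Cohen, Escard\'o and Keimel.

\begin{cor}\label{cor:CEK}
  The category of $\Vw$-algebras over stably compact spaces and
  continuous maps is isomorphic to the category of stably compact,
  locally convex topological cones and continuous linear maps. \qed
\end{cor}

Without local compactness, Theorem~\ref{thm:main} covers cones in which
linear functionals cannot tell points apart.

\begin{thm}\label{thm:counter}
  There is a second-countable $\Vw$-algebra $\Ce$ containing two
  distinct points on which all elements of $\Ce^*$ agree. In
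  particular, $\Ce$ is a sober, weakly locally convex topological cone
  that is neither linearly separated nor locally convex.
\end{thm}
\begin{proof}
  \emph{A building block.} Let $\Cb$ consist of the elements
  $d=(p;a_0,a_1,\dots)$ of $\creal\times\creal^{\nat}$ such that
  \[
    a_m\leq a_n+p\quad\text{for all } m\leq n.
  \]
  It is a topological cone with the coordinatewise operations and the
  topology induced by the product. Write $p(d)$ for the first
  coordinate, and put $f_j(d)=\sup_na_n+jp$ for $j\in\nat$. These maps
  are lower semicontinuous, subadditive and homogeneous, and they
  increase with $j$. Integrating each coordinate against
  $\rho\in\Vw\Cb$ gives a point $B(\rho)\in\Cb$, and $B$ is continuous
  and linear. We have
  \begin{equation}\label{eq:shift}
    f_j(B(\rho))\leq\int f_j\,d\rho\leq f_{j+1}(B(\rho)).
  \end{equation}
  The first inequality is clear. For the second, integrate
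  $\max_{m\leq n}a_m+jp\leq a_n+(j+1)p$ and take the supremum over $n$.

  \emph{The cone.} For $c=(t;d_0,d_1,\dots)\in\creal\times\Cb^{\nat}$
  and $i\in\nat$, put
  \[
    G_i(c)=\sum_{k\geq i}f_{k-i}(d_k),\qquad F_i(c)=t+G_i(c).
  \]
  Both sequences are non-increasing in $i$. Let $\Ce$ be the set of
  those $c$ for which $t=\infty$ or some $G_i(c)$ is finite. It is a
  subcone, since the $G_i$ are subadditive and homogeneous. If $G_i(c)$
  is finite, then $G_j(c)\leq\sum_{k\geq j}f_{k-i}(d_k)\to0$ as
  $j\to\infty$. Hence
  \begin{equation}\label{eq:t}
    t=\inf_iF_i(c)\quad\text{for all } c\in\Ce.
  \end{equation}
  Give $\Ce$ the coarsest topology that makes the projections
  $\pi_k\colon c\mapsto d_k$ continuous and the maps $F_i$ lower
  semicontinuous. It is second-countable, and it is $T_0$ by
  \eqref{eq:t}.

  \emph{The averaging map.} For $\nu\in\Vw\Ce$, define
  \[
    \alpha(\nu)=(\tau;B_0,B_1,\dots),\qquad
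    \tau=\inf_i\int F_i\,d\nu,\qquad B_k=B(\pi_k[\nu]).
  \]
  By \eqref{eq:shift}, $G_i(\alpha(\nu))\leq\int F_i\,d\nu$. So either
  $\tau=\infty$ or some $G_i(\alpha(\nu))$ is finite, and
  $\alpha(\nu)\in\Ce$. The map $\alpha$ is linear, because $\tau$ is
  the limit of a non-increasing sequence of linear functions of $\nu$.
  By \eqref{eq:t}, $\alpha(\delta_c)=c$. Each $B_k$ is continuous in
  $\nu$, so it remains to show that each $F_i\circ\alpha$ is lower
  semicontinuous.

  For $i<j<l$, we have
  \[
    F_j(c)=F_l(c)+\sum_{j\leq k<l}f_{k-j}(d_k)
           +\sum_{k\geq l}(l-j)\,p(d_k).
  \]
  Integrate this against $\nu$. For $j\leq k<l$, the $k$th term
  contributes at most $f_{k-j+1}(B_k)\leq f_{k-i}(B_k)$, by
  \eqref{eq:shift}. For $k\geq l$, it contributes
  $(l-j)p(B_k)\leq f_{k-i}(B_k)$. Letting $l\to\infty$, we obtain
  \[
    \tau\leq\int F_j\,d\nu\leq\tau+\sum_{k\geq j}f_{k-i}(B_k).
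  \]
  Adding $\sum_{i\leq k<j}f_{k-i}(B_k)$ and taking the supremum over
  $j$ gives
  \[
    F_i(\alpha(\nu))=\sup_{j>i}
    \Bigl(\int F_j\,d\nu+\sum_{i\leq k<j}f_{k-i}(B_k)\Bigr).
  \]
  The right-hand side is lower semicontinuous in $\nu$. So $\alpha$ is
  an averaging map. By Lemma~\ref{lem:basic}(2), $\Ce$ is a sober,
  weakly locally convex topological cone, and by
  Theorem~\ref{thm:main} it is a $\Vw$-algebra.

  \emph{Two inseparable points.} Consider the following elements of
  $\Cb$:
  \[
    u=(1;1,1,\dots),\quad
    u_N=(1;\underbrace{1,\dots,1}_N,0,0,\dots),\quad
    e_N=(0;\underbrace{0,\dots,0}_N,1,1,\dots).
  \]
  Then $u=u_N+e_N$, and $u_N$ converges to $u$. Let
  $\iota_k\colon\Cb\to\Ce$ send $d$ to the element with $d_k=d$ and all
  other components, including $t$, equal to zero. This map is linear.
  It is continuous, since $F_i\circ\iota_k$ is $f_{k-i}$ for $i\leq k$
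  and $0$ for $i>k$. Put
  \[
    z=(1;0,0,\dots),\qquad w=(0;u,\tfrac12u,\tfrac14u,\dots).
  \]
  Both are in $\Ce$, as $G_0(z)=0$ and
  $G_0(w)=\sum_k2^{-k}(1+k)=4$. Since $F_0(w)=4$ and $F_0(w+z)=5$, we
  have $w+z\not\leq w$.

  Let $\Lambda\in\Ce^*$. We claim that $\Lambda(w+z)=\Lambda(w)$, which
  is clear if $\Lambda(w)=\infty$. Otherwise,
  $\Lambda(\iota_ku)\leq2^k\Lambda(w)<\infty$ for each $k$. Lower
  semicontinuity gives
  $\Lambda(\iota_ku)\leq\liminf_N\Lambda(\iota_ku_N)$, so
  \[
    \Lambda(\iota_ke_N)=\Lambda(\iota_ku)-\Lambda(\iota_ku_N)
    \longrightarrow0\qquad(N\to\infty).
  \]
  Choose $N_k$ so that $z_k=\iota_ke_{N_k}$ satisfies
  $\Lambda(z_k)\leq2^{-k}$. For $k\geq i$, we have
  $F_i(z_k)=1=F_i(z)$, and every projection of $z$ is the least element
  of $\Cb$. So $z_k$ converges to $z$. It follows that $\Lambda(z)=0$,
  which proves the claim. Thus $\Ce$ is not linearly separated, and
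  therefore not locally convex.
\end{proof}

Both $w$ and $w+z$ are barycenters of $\delta_w$. So on a general
algebra, the structure map cannot be defined by testing against linear
functionals. The law of large numbers in Theorem~\ref{thm:main} still
determines it.

\section{Conclusion}

Theorem~\ref{thm:main} gives the exact conditions under which a
topological cone is a $\Vw$-algebra, and Theorem~\ref{thm:geom} puts
them in geometric form when valuations are tight. Local convexity
follows from these conditions for locally compact cones, and does not
in general. We leave the following questions open.
\begin{itemize}
\item Can mean-compactness be expressed without reference to valuations
  on all sober, weakly locally convex cones, with no tightness
  assumption?
\item Is there a similar characterization of the algebras of the monad
  of probability valuations, among the barycentric algebras of
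  \cite{GL25}? Our proofs discard a small part of a sample using
  $x\leq x+y$, and that step has no direct analogue there.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Alfsen} E.~M. Alfsen. \emph{Compact Convex Sets and Boundary
  Integrals}. Springer, 1971.

\bibitem{Choquet} G.~Choquet. \emph{Lectures on Analysis, Vol.~II:
  Representation Theory}. Benjamin, 1969.

\bibitem{CEK} B.~Cohen, M.~Escard\'o and K.~Keimel. The extended
  probabilistic powerdomain monad over stably compact spaces. In
  \emph{Theory and Applications of Models of Computation}, LNCS 3959,
  566--575, 2006.

\bibitem{dBGLJL} M.~de Brecht, J.~Goubault-Larrecq, X.~Jia and Z.~Lyu.
  Domain-complete and LCS-complete spaces. \emph{Electron. Notes
  Theor. Comput. Sci.} 345:3--35, 2019.

\bibitem{FPR} T.~Fritz, P.~Perrone and S.~Rezagholi. Probability,
  valuations, hyperspace: three monads on Top and the support as a
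  morphism. \emph{Math. Structures Comput. Sci.} 31(8), 2021.
  arXiv:1910.03752.

\bibitem{GHKLMS} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson,
  M.~Mislove and D.~S. Scott. \emph{Continuous Lattices and Domains}.
  Cambridge University Press, 2003.

\bibitem{GL13} J.~Goubault-Larrecq. \emph{Non-Hausdorff Topology and
  Domain Theory}. Cambridge University Press, 2013.

\bibitem{GL17} J.~Goubault-Larrecq. Isomorphism theorems between models
  of mixed choice. \emph{Math. Structures Comput. Sci.} 27(6), 2017.

\bibitem{GL25} J.~Goubault-Larrecq. Semitopological barycentric
  algebras. arXiv:2512.12865, 2025.

\bibitem{GLJ19} J.~Goubault-Larrecq and X.~Jia. Algebras of the
  extended probabilistic powerdomain monad. \emph{Electron. Notes
  Theor. Comput. Sci.} 345:37--61, 2019. arXiv:1903.07472.

\bibitem{GLJ24} J.~Goubault-Larrecq and X.~Jia. A cone-theoretic
  barycenter existence theorem. \emph{Log. Methods Comput. Sci.}
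  20(4:7), 2024. arXiv:2209.14005.

\bibitem{Heckmann} R.~Heckmann. Spaces of valuations. \emph{Ann. New
  York Acad. Sci.} 806:174--200, 1996.

\bibitem{HS} E.~Hewitt and L.~J. Savage. Symmetric measures on
  Cartesian products. \emph{Trans. Amer. Math. Soc.} 80:470--501, 1955.

\bibitem{Jones} C.~Jones. \emph{Probabilistic Non-Determinism}. PhD
  thesis, University of Edinburgh, 1990.

\bibitem{Keimel} K.~Keimel. Topological cones: functional analysis in a
  $T_0$-setting. \emph{Semigroup Forum} 77:109--142, 2008.

\bibitem{Kingman} J.~F.~C. Kingman. The ergodic theory of subadditive
  stochastic processes. \emph{J. Roy. Statist. Soc. Ser.~B}
  30:499--510, 1968.

\bibitem{Lawson} J.~D. Lawson. Embeddings of compact convex sets and
  locally compact cones. \emph{Pacific J. Math.} 66(2):443--453, 1976.

\bibitem{Plotkin} G.~D. Plotkin. A domain-theoretic Banach--Alaoglu
  theorem. \emph{Math. Structures Comput. Sci.} 16(2), 2006.

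\bibitem{Roberts} J.~W. Roberts. The embedding of compact convex sets
  in locally convex spaces. \emph{Canad. J. Math.} 30:449--454, 1978.

\end{thebibliography}

\end{document}
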